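\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{An energy proof of the sharp global Alexandrov estimates}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jin, Tu and Xiong proved that an entire convex function in dimension $n\ge3$, whose Monge-Amp\`ere measure differs from Lebesgue measure by a finite measure, has a quadratic asymptote. They also found the optimal bounds for its distance to this asymptote and to the class of all unimodular convex quadratic polynomials. We give a short proof of these results, including the equality cases, the strictness and the optimality of the constants. The proof rests on one integration by parts. Combined with Sobolev's inequality, it produces the asymptote. Restricted to rays, it gives the sharp bound and its extremals at the same time. Besides the basic theory of Alexandrov solutions, we need only Pogorelov's interior estimate and the J\"orgens-Calabi-Pogorelov theorem.

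\medskip
\noindent{\it Keywords}: Monge-Amp\`ere equation, Alexandrov estimates, entire solution, energy inequality.

\medskip
\noindent{\it MSC (2020)}: Primary 35J96; Secondary 35B40, 35B45.
\end{abstract}

\section{Introduction}

How far can a convex function $u:\R^n\to\R$ be from a quadratic polynomial if its Monge-Amp\`ere measure $\M u$ is close to the Lebesgue measure $\LL$? For $n\ge3$, Jin, Tu and Xiong \cite{JTX} gave the optimal answer. The purpose of this paper is to prove their results in a simpler way.

We assume $n\ge3$ throughout. Write $|E|=\LL(E)$ and $\omega_n=|B_1|$. We call $\mu=\M u-\LL$ the \emph{defect} of $u$. With $\mu=\mu_+-\mu_-$ its Jordan decomposition, define $a,a_\pm\in[0,\infty]$ by
\[
\omega_na^n=|\mu|(\R^n),\qquad \omega_na_\pm^n=\mu_\pm(\R^n),\qquad\text{so that}\quad a^n=a_+^n+a_-^n.
\]
Let $\PP$ be the set of polynomials $\frac12x^\top Ax+b\cdot x+c$ with $A$ symmetric, positive definite and of determinant $1$. Put
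\[
d_n=\frac{\Gamma(\frac1n)\,\Gamma(\frac{n-2}n)}{2n\,\Gamma(\frac{n-1}n)}.
\]

The main result is the following deviation bound.

\begin{Theorem}[{\cite[Theorem 1.1]{JTX}}]\label{thm:deviation}
Every convex function $u:\R^n\to\R$ satisfies
\begin{equation}\label{eq:deviation}
\inf_{P\in\PP}\|u-P\|_{L^\infty(\R^n)}\le 2^{-\frac2n}d_na^2 .
\end{equation}
If $0<a<\infty$, the inequality is strict. For each fixed $a\in(0,\infty)$, the constant $2^{-\frac2n}d_n$ cannot be lowered.
\end{Theorem}

The case $a=0$ is the theorem of J\"orgens, Calabi and Pogorelov \cite{J,Ca,P}, and there is nothing to prove when $a=\infty$. The remaining case depends on a description of $u$ at infinity. Its extremals are the functions
\[
W_a(x)=\int_0^{|x|}(r^n+a^n)^{\frac1n}\ud r,\qquad
W_a^*(x)=\int_0^{|x|}\max\{r^n-a^n,0\}^{\frac1n}\ud r .
\]
They are Legendre transforms of each other, with defects $\omega_na^n\delta_0$ and $-\chi_{B_a}\LL$, respectively.

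\begin{Theorem}[{\cite[Theorem 1.2]{JTX}}]\label{thm:rigidity}
Let $u:\R^n\to\R$ be convex with $0<a<\infty$.
\begin{itemize}
\item[(i)] There is $P\in\PP$ such that $u(x)-P(x)\to0$ as $|x|\to\infty$.
\item[(ii)] This polynomial satisfies $\|u-P\|_{L^\infty(\R^n)}\le d_na^2$.
\item[(iii)] Equality holds in {\rm(ii)} exactly when $u$ is $W_a$ or $W_a^*$, up to a unimodular affine change of variables and the addition of an affine function.
\end{itemize}
\end{Theorem}

We call $P$ the \emph{asymptote} of $u$. It is clearly unique. The same tools also give the convergence rate and the existence theorem of \cite{JTX}. Neither is used in the proofs of Theorems \ref{thm:deviation} and \ref{thm:rigidity}.

\begin{Theorem}[{\cite[Theorem 1.3]{JTX}}]\label{thm:decay}
Let $u$ and $P$ be as in Theorem \ref{thm:rigidity}, and let $A=D^2P$. For $x\in\R^n$ and $\rho>0$, set $E=\{y:(y-x)^\top A(y-x)<\rho^2\}$. Then
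\[
|u(x)-P(x)|\le d_n\bigl(\omega_n^{-1}|\mu|(E)\bigr)^{\frac2n}+C(n)\,a^n\rho^{2-n}.
\]
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.4]{JTX}}]\label{thm:existence}
Let $\mu$ be a finite signed Borel measure on $\R^n$ with $\LL+\mu\ge0$, and let $P\in\PP$. Exactly one entire convex function has defect $\mu$ and asymptote $P$.
\end{Theorem}

Quadratic asymptotics for compactly supported defects go back to Caffarelli and Li \cite{CL}, and the solutions with one isolated singularity were classified by Jin and Xiong \cite{JX}. The proof in \cite{JTX} builds on the companion paper \cite{JTX2}, which identifies the extremal configurations in bounded domains through isolated singularity and obstacle problems, and proves sharp pointwise estimates and a stability theorem. In \cite{JTX} these estimates are localized by means of Savin's small perturbation theorem \cite{Sa}, the Harnack inequality and a boundary contact lemma. The equality cases are then deduced from the stability theorem and \cite{JX}.

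None of these results is used here. Instead, we test the difference of two Monge-Amp\`ere equations with a truncation of the difference of the solutions. The resulting energy inequality is applied in two ways.
\begin{itemize}
\item We compare $u$ with the solution $\varphi$ of $\det D^2\varphi=1$ in a large sublevel set of $u$, and estimate only the \emph{measure} of $\{|u-\varphi|>t\}$. Sobolev's inequality gives a bound that is independent of the sublevel set. By convexity, this is enough for both compactness and decay at infinity.
\item We compare an extremal $u$ with radial solutions of slightly smaller mass. The normalized differences have bounded energy, so their limit is continuous on almost every ray. At each point this limit can take only three values, and connectedness forces $u$ to be radial.
\end{itemize}

Several ingredients are borrowed. Truncated test functions and the weak-type bounds that they give for measure data are classical \cite{St,B6}. Integrating the difference of two Monge-Amp\`ere operators by parts and discarding nonnegative mixed terms is a standard device in the complex theory; see \cite{Bl,GZ}. The divergence structure also appears in \cite{JTX2}. Sobolev inequalities for cofactor matrices were studied by Tian and Wang \cite{TW}; we prove the easy local version that we need. Approximation on sublevel sets follows \cite{CL,JTX}. From \cite{JTX,JTX2} we take the dual roles of $W_a$ and $W_a^*$, the deduction of \eqref{eq:deviation} from one-sided bounds, the idea of placing the two extremals far apart to show optimality, and the idea of concentrating the nearby mass at one point in the proof of Theorem \ref{thm:decay}. What this paper adds is the two arguments described above.

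Section \ref{sec:energy} contains the energy inequality, and Section \ref{sec:weak} the weak-type estimate. Theorems \ref{thm:deviation} and \ref{thm:rigidity} are proved in Section \ref{sec:main}, and Theorems \ref{thm:decay} and \ref{thm:existence} in Section \ref{sec:further}.

\section{An energy inequality}\label{sec:energy}

Recall that $\M u(E)=|\partial u(E)|$ for Borel sets $E$. We use the following classical facts, for which we refer to the books \cite{F,G}. In them, $\Omega$ is a bounded convex domain.

\begin{itemize}
\item[(F1)] If convex functions converge locally uniformly, their Monge-Amp\`ere measures converge weakly. If $u,v\in C(\overline\Omega)$ are convex, $\M u\le\M v$ in $\Omega$ and $u\ge v$ on $\partial\Omega$, then $u\ge v$ in $\Omega$. Every finite nonnegative Borel measure on $\Omega$ equals $\M u$ for a unique convex $u\in C(\overline\Omega)$ vanishing on $\partial\Omega$.
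\item[(F2)] (Alexandrov) If $u\in C(\overline\Omega)$ is convex and vanishes on $\partial\Omega$, then
\[
|u(x)|^n\le C(n)(\diam\Omega)^{n-1}\dist(x,\partial\Omega)\,\M u(\Omega).
\]
\item[(F3)] (Pogorelov \cite{P}, Cheng-Yau \cite{CY}) If $B_1\subset\Omega\subset B_n$, the solution of $\M\varphi=\LL$ with $\varphi=0$ on $\partial\Omega$ is smooth in $\Omega$, and $D^2\varphi\le C(n,\delta)I$ where $\dist(\cdot,\partial\Omega)\ge\delta>0$.
\item[(F4)] (J\"orgens-Calabi-Pogorelov; see \cite{CL,F} for weak solutions) An entire convex function with $\M u=\LL$ belongs to $\PP$.
\end{itemize}

We write $\cof X$ for the cofactor matrix of a symmetric matrix $X$. For a unit vector $\xi$, the number $(\cof X)\xi\cdot\xi$ is the determinant of the quadratic form $X$ restricted to $\xi^\perp$. Hence $0\le X\le Y$ implies $0\le\cof X\le\cof Y$. Recall also that the cofactor matrix of the Hessian of a smooth function is divergence free.

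\begin{Lemma}\label{lem:energy}
Let $u,v$ be convex in an open convex set $\Omega\subset\R^n$. Suppose that $\nu=\M u-\M v$ has finite total variation, and that $\{|v-u|\ge s\}$ is a compact subset of $\Omega$ for every $s>0$. For real numbers $t_1\le0\le t_2$, let
\[
\zeta=\max\{t_1,\min\{v-u,t_2\}\}
\]
be the truncation of $v-u$ to $[t_1,t_2]$. If $v$ is $C^2$ in an open, possibly empty, set $U\subset\Omega$, then
\begin{equation}\label{eq:energy}
0\le\int_U(\cof D^2v)\nabla\zeta\cdot\nabla\zeta\ud x\le n\int_\Omega\zeta\ud\nu .
\end{equation}
\end{Lemma}

\begin{proof}
Put $z=v-u$, and let a subscript $\varepsilon$ denote mollification. We have
\[
\det D^2u_\varepsilon-\det D^2v_\varepsilon=-\dv(H_\varepsilon\nabla z_\varepsilon),\qquad
H_\varepsilon=\int_0^1\cof\bigl((1-\tau)D^2v_\varepsilon+\tau D^2u_\varepsilon\bigr)\ud\tau .
\]
Since $D^2u_\varepsilon\ge0$,
\[
H_\varepsilon\ge\int_0^1(1-\tau)^{n-1}\ud\tau\;\cof D^2v_\varepsilon=\frac1n\cof D^2v_\varepsilon .
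\]
Let $T$ be smooth, nondecreasing, and zero on an interval $[-2s,2s]$. Fix an open set $\Omega'\Subset\Omega$ containing the compact set $\{|z|\ge s\}$. For small $\varepsilon$, the restriction of $T(z_\varepsilon)$ to $\Omega'$ is supported in this compact set. Integration by parts gives
\[
\int_{\Omega'}T'(z_\varepsilon)(\cof D^2v_\varepsilon)\nabla z_\varepsilon\cdot\nabla z_\varepsilon\ud x
\le n\int_{\Omega'}T(z_\varepsilon)(\det D^2u_\varepsilon-\det D^2v_\varepsilon)\ud x .
\]
As $\varepsilon\to0$, we have $z_\varepsilon\to z$ locally uniformly, $\nabla z_\varepsilon\to\nabla z$ almost everywhere, and $D^2v_\varepsilon\to D^2v$ in $U$. By Fatou's lemma and (F1),
\[
\int_UT'(z)(\cof D^2v)\nabla z\cdot\nabla z\ud x\le n\int_\Omega T(z)\ud\nu .
\]
Now let $T'$ increase to the characteristic function of $(t_1,0)\cup(0,t_2)$. Then $T(z)\to\zeta$ boundedly. Since $\nabla z=0$ almost everywhere on each level set of $z$, we obtain \eqref{eq:energy}.
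\end{proof}

\section{A weak-type estimate}\label{sec:weak}

In this section, $c$ and $C$ are positive constants depending only on $n$.

\begin{Proposition}\label{prop:weak}
Let $\Omega$ be a bounded convex domain, and let $u,\varphi\in C(\overline\Omega)$ be convex and vanish on $\partial\Omega$. Suppose that $\M\varphi=\LL$ and
\[
m:=|\M u-\LL|(\Omega)\le\tfrac12(2n)^{-n}|\Omega|.
\]
Set $\Omega'=\{u<\frac12\min u\}$. Then, for every $t>0$,
\begin{equation}\label{eq:weak}
\bigl|\{x\in\Omega':|u(x)-\varphi(x)|>t\}\bigr|\le C\left(\frac mt\right)^{\frac n{n-2}} .
\end{equation}
\end{Proposition}

\begin{proof}
\textbf{Step 1. Normalization.}
Let $S$ be an invertible affine map, and let $J$ be the absolute value of its Jacobian. Replace $u$ and $\varphi$ by $J^{2/n}u\circ S^{-1}$ and $J^{2/n}\varphi\circ S^{-1}$, and $t$ by $J^{2/n}t$. This multiplies $m$, $|\Omega|$ and both sides of \eqref{eq:weak} by $J$. By John's lemma, we may therefore assume $B_1\subset\Omega\subset B_n$. Then $m\le\frac12|B_{1/2}|$.

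Put $h=-\min u$. The subgradients of $u$ on $B_{1/2}$ have length at most $2h$, so
\[
|B_{2h}|\ge\M u(B_{1/2})\ge\tfrac12|B_{1/2}|.
\]
Thus $h\ge c$. Since $\M u(\Omega)\le C$, (F2) gives $\dist(\Omega',\partial\Omega)\ge c$. Choose a Lipschitz cutoff $0\le\eta\le1$ with $\eta=1$ on $\Omega'$, $|\nabla\eta|\le C$, and support in $\Omega$ at distance at least $c/2$ from $\partial\Omega$. By (F3),
\begin{equation}\label{eq:elliptic}
\Phi:=\cof D^2\varphi=(D^2\varphi)^{-1}\ge C^{-1}I\quad\text{on the support of }\eta .
\end{equation}

\medskip
\textbf{Step 2. Proof of \eqref{eq:weak}.}
Let $\zeta$ be the truncation of $\varphi-u$ to $[-t,t]$. Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:tm}
\int_\Omega\Phi\nabla\zeta\cdot\nabla\zeta\ud x\le ntm .
\end{equation}
This also controls $\int_\Omega\zeta^2$, by the usual proof of Hardy's inequality. Indeed, $\dv(\Phi\nabla\varphi)=n$, and comparison with $\frac12(|x|^2-n^2)$ gives $-n^2/2\le\varphi<0$ in $\Omega$. For a Lipschitz function $\xi$ with compact support in $\Omega$, we have
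\[
0\le\Phi\Bigl(\nabla\xi-\frac\xi\varphi\nabla\varphi\Bigr)\cdot\Bigl(\nabla\xi-\frac\xi\varphi\nabla\varphi\Bigr)
=\Phi\nabla\xi\cdot\nabla\xi-\Phi\nabla\varphi\cdot\nabla\Bigl(\frac{\xi^2}\varphi\Bigr).
\]
Integrating, we find
\[
\int_\Omega\Phi\nabla\xi\cdot\nabla\xi\ud x\ge n\int_\Omega\frac{\xi^2}{|\varphi|}\ud x\ge\frac2n\int_\Omega\xi^2\ud x .
\]
Taking $\xi=\max\{|\zeta|-s,0\}$ and letting $s\downarrow0$ yields $\int_\Omega\zeta^2\le Ctm$. By Sobolev's inequality, \eqref{eq:elliptic} and \eqref{eq:tm},
\[
\|\eta\zeta\|_{L^{2n/(n-2)}}^2\le C\int_\Omega\bigl(\eta^2|\nabla\zeta|^2+\zeta^2|\nabla\eta|^2\bigr)\ud x\le Ctm .
\]
Since $|\eta\zeta|=t$ on the set in \eqref{eq:weak}, the proof is complete.
\end{proof}

For convex functions, bounds in measure give pointwise information.

\begin{Lemma}\label{lem:convex}
Let $g:\R^n\to\R$ be convex.
\begin{itemize}
\item[(i)] Let $f_k$ be convex in open convex sets $\Omega_k$ increasing to $\R^n$. Suppose that, for some constant $K$,
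\[
|\{x\in\Omega_k:|f_k(x)-g(x)|>t\}|\le Kt^{-\frac n{n-2}}\quad\text{for all $k$ and all }t>0 .
\]
Then a subsequence converges locally uniformly to an entire convex function $f$, and $|\{|f-g|>t\}|<\infty$ for all $t>0$.
\item[(ii)] If $P\in\PP$ and $|\{|g-P|>t\}|<\infty$ for all $t>0$, then $g-P\to0$ at infinity.
\end{itemize}
\end{Lemma}

\begin{proof}
Both parts follow from one observation. If $f$ is convex in $B_r(x)$, then
\begin{equation}\label{eq:three}
|B_r(x)\cap\{|f|>M\}|<\tfrac13|B_{r/2}|\quad\Longrightarrow\quad|f(x)|\le3M .
\end{equation}
Indeed, the hypothesis provides $y\in B_{r/2}$ such that $|f|\le M$ at the three points $x\pm y$ and $x+2y$. By convexity,
\[
2f(x+y)-f(x+2y)\le f(x)\le\tfrac12\bigl(f(x+y)+f(x-y)\bigr).
\]

For (i), fix $t$ with $Kt^{-n/(n-2)}<\frac13|B_{1/2}|$. Whenever $B_1(x)\subset\Omega_k$, \eqref{eq:three} gives $|f_k(x)|\le3(t+\sup_{B_1(x)}|g|)$. Hence a subsequence converges locally uniformly, and Fatou's lemma gives the last assertion.

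For (ii), fix $t,r>0$. The measure of $B_r(x)\cap\{|g-P|>t\}$ tends to zero as $|x|\to\infty$. For large $|x|$, apply \eqref{eq:three} to $g-\ell$, where $\ell$ is the tangent affine function of $P$ at $x$. This gives
\[
|g(x)-P(x)|\le3\bigl(t+\|D^2P\|r^2\bigr).
\]
Since $t$ and $r$ are arbitrary, (ii) follows.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $Q(x)=\frac12|x|^2$. If $u$ has asymptote $\frac12x^\top Ax+b\cdot x+c$, subtracting the affine part and composing with $A^{-1/2}$ reduces matters to the asymptote $Q$. In that case we write $w=u-Q$. For any $x_0$, the function $Q+w(\cdot+x_0)$ differs from $u(\cdot+x_0)$ by an affine function. We may therefore translate $w$ freely.

The Legendre transform $u^*$ turns upper bounds into lower bounds, as the next lemma shows.

\begin{Lemma}\label{lem:dual}
Let $u$ be an entire convex function with finite defect $\mu$ and asymptote $Q$. Then $u^*$ has asymptote $Q$, and $\widetilde w=u^*-Q$ satisfies
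\begin{equation}\label{eq:young}
w(x)+\widetilde w(y)\ge-\tfrac12|x-y|^2,\quad\text{with equality if }y\in\partial u(x).
\end{equation}
In particular, $\inf\widetilde w=-\sup w$. The defect $\mu^*$ of $u^*$ satisfies
\begin{equation}\label{eq:dual}
\mu^*_\pm(E)\le\mu_\mp(\partial u^*(E))\quad\text{for every open set }E.
\end{equation}
\end{Lemma}

\begin{proof}
The definition of $u^*$ can be written as
\begin{equation}\label{eq:sup}
\widetilde w(y)=\sup_x\bigl\{-w(x)-\tfrac12|x-y|^2\bigr\}.
\end{equation}
This gives \eqref{eq:young}. Since $w$ is bounded, the supremum is attained within a bounded distance of $y$, so $\widetilde w\to0$ at infinity. Taking $y=x$ in \eqref{eq:young} gives $\inf\widetilde w\ge-\sup w$, and taking $y\in\partial u(x)$ gives the reverse inequality.

Let $K\subset E$ be compact and put $F=\partial u^*(K)$. Let $F'$ be the set of points of $F$ where $u$ is differentiable. Then
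\[
|F'|=|F|=\M u^*(K),\qquad\partial u(F')\subset K\subset\partial u(F).
\]
Hence $\mu(F')\le-\mu^*(K)\le\mu(F)$, so $\pm\mu^*(K)\le\mu_\mp(F)$. Taking the supremum over $K$ proves \eqref{eq:dual}.
\end{proof}

For $s>0$, we have $\int_0^\infty((r^n+s^n)^{1/n}-r)\ud r=d_ns^2$. Indeed, the integral is a multiple of $s^2$ by scaling, and its derivative at $s=1$ is the Beta integral $\int_0^\infty(1+r^n)^{\frac1n-1}\ud r=2d_n$. Thus
\begin{equation}\label{eq:V}
V_s(x):=W_s(x)-d_ns^2=Q(x)-\int_{|x|}^\infty\bigl((r^n+s^n)^{\frac1n}-r\bigr)\ud r
\end{equation}
has asymptote $Q$, and so does $V_s^*=W_s^*+d_ns^2$.

The next proposition contains the sharp bounds and all the equality cases.

\begin{Proposition}\label{prop:sharp}
Let $u$ be an entire convex function with finite defect and asymptote $Q$. Then
\begin{equation}\label{eq:twosided}
-d_na_+^2\le w\le d_na_-^2 .
\end{equation}
If $a_+>0$ and $\inf w=-d_na_+^2$, then $w$ is a translate of $V_{a_+}-Q$. If $a_->0$ and $\sup w=d_na_-^2$, then $w$ is a translate of $V_{a_-}^*-Q$.
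\end{Proposition}

\begin{proof}
The main point is the following claim:
\begin{equation}\label{eq:claim}
\text{if }\ s>0,\quad s\ge a_+\quad\text{and}\quad u(0)=-d_ns^2,\quad\text{then}\quad u=V_s .
\end{equation}

\textbf{Step 1. An energy bound.}
For $s/2<\sigma<s$, put
\[
t=V_\sigma(0)-V_s(0)=d_n(s^2-\sigma^2),\qquad
\zeta_\sigma=\max\Bigl\{0,\min\Bigl\{\frac{V_\sigma-u}t,1\Bigr\}\Bigr\}.
\]
Then $\zeta_\sigma(0)=1$, and $\zeta_\sigma\to0$ at infinity. Lemma \ref{lem:energy}, with $v=V_\sigma$ and $U=\R^n\setminus\{0\}$, gives
\[
\int_U(\cof D^2V_\sigma)\nabla\zeta_\sigma\cdot\nabla\zeta_\sigma\ud x
\le\frac nt\int\zeta_\sigma\ud(\mu-\omega_n\sigma^n\delta_0)
\le\frac{n\omega_n(s^n-\sigma^n)}{d_n(s^2-\sigma^2)}\le C(n,s).
\]
At $|x|=r$, the radial direction is an eigenvector of $\cof D^2V_\sigma\ge0$, with eigenvalue $r^{1-n}(r^n+\sigma^n)^{(n-1)/n}$. In polar coordinates we therefore have
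\begin{equation}\label{eq:rays}
\int_{\mathbb S^{n-1}}I_\sigma(\theta)\ud\theta\le C(n,s),\qquad
I_\sigma(\theta):=\int_0^\infty(1+r)^{n-1}|\partial_r\zeta_\sigma(r\theta)|^2\ud r .
\end{equation}

\medskip
\textbf{Step 2. Proof of \eqref{eq:claim}.}
Let $\sigma\uparrow s$ along a sequence. By \eqref{eq:V},
\[
\frac{V_\sigma(x)-V_s(x)}t\to g(|x|),\qquad
g(r):=\frac{\int_r^\infty(\tau^n+s^n)^{\frac1n-1}\ud\tau}{\int_0^\infty(\tau^n+s^n)^{\frac1n-1}\ud\tau}.
\]
The function $g$ is continuous, and $0<g<1$ on $(0,\infty)$. Since $t\to0$, the functions $\zeta_\sigma$ converge pointwise to
\[
\zeta(x)=\begin{cases}
1&\text{if }u(x)<V_s(x),\\
g(|x|)&\text{if }u(x)=V_s(x),\\
0&\text{if }u(x)>V_s(x).
\end{cases}
\]
By \eqref{eq:rays} and Fatou's lemma, $I(\theta):=\liminf I_\sigma(\theta)$ is finite for almost every $\theta$. Fix such a $\theta$. Apply the Cauchy-Schwarz inequality to $\partial_r\zeta_\sigma$ and pass to the limit. We obtain
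\[
|\zeta(r_1\theta)-\zeta(r_2\theta)|^2\le I(\theta)\int_{r_1}^{r_2}(1+r)^{1-n}\ud r\qquad(0\le r_1<r_2\le\infty),
\]
where $\zeta(r_2\theta)$ is read as $0$ if $r_2=\infty$. As $n\ge3$, the function $r\mapsto\zeta(r\theta)$ is thus continuous on $[0,\infty]$. It equals $1$ at $0$ and $0$ at $\infty$.

The sets where this function equals $1$, $g$ and $0$ are disjoint and closed in $(0,\infty)$, and they cover $(0,\infty)$. By connectedness, one of them is the whole interval. The values at the endpoints exclude the first and the last. Hence $u=V_s$ on almost every ray, and by continuity everywhere.

\medskip
\textbf{Step 3. Conclusion.}
Suppose $\inf w<0$. The infimum is attained, and after a translation we may write $\inf w=w(0)=-d_ns^2$ with $s>0$. If $s\ge a_+$, then \eqref{eq:claim} gives $u=V_s$, and so $s=a_+$. This proves the lower bound in \eqref{eq:twosided} and its equality case.

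Now apply this result to $u^*$. By Lemma \ref{lem:dual}, $\mu_+^*(\R^n)\le\omega_na_-^n$ and $\sup w=-\inf\widetilde w\le d_na_-^2$. If equality holds and $a_->0$, then $\widetilde w$ is a translate of $V_{a_-}-Q$. Since $u=u^{**}$ and the operation \eqref{eq:sup} commutes with translations, $w$ is a translate of $V_{a_-}^*-Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
\textbf{Step 1. Proof of (i).}
The set $\partial u(\R^n)$ has infinite measure, so it contains $n+1$ affinely independent points. Subtract from $u$ the linear function whose slope is their barycenter. The corresponding supporting planes then show that $u(x)\to\infty$ as $|x|\to\infty$. After adding a constant, we have $\min u=0$. The sets $\Omega_h=\{u<h\}$ are bounded and convex, and they increase to $\R^n$.

Let $\varphi_h$ solve $\M\varphi_h=\LL$ in $\Omega_h$, with $\varphi_h=h$ on $\partial\Omega_h$. Since $|\Omega_h|\to\infty$, Proposition \ref{prop:weak} applies to $u-h$ and $\varphi_h-h$ for all large $h$. It gives
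\[
|\{x\in\Omega_{h/2}:|u(x)-\varphi_h(x)|>t\}|\le C(n)\left(\frac{a^n}t\right)^{\frac n{n-2}}\quad\text{for all }t>0 .
\]
By Lemma \ref{lem:convex}(i), a sequence $\varphi_{h_k}$ converges locally uniformly to an entire convex function $P$, and $|\{|u-P|>t\}|<\infty$ for all $t>0$. By (F1) and (F4), $P\in\PP$. Lemma \ref{lem:convex}(ii) now gives $u-P\to0$ at infinity.

\medskip
\textbf{Step 2. Proof of (ii) and (iii).}
We may assume $P=Q$. Since $a_\pm\le a$, part (ii) follows from \eqref{eq:twosided}. If $\|w\|_{L^\infty}=d_na^2$, then one of $a_\pm$ equals $a$ and the corresponding bound in \eqref{eq:twosided} is attained. By Proposition \ref{prop:sharp}, $u$ is a translate of $W_a$ or $W_a^*$ plus an affine function. Conversely, $W_a$ and $W_a^*$ have asymptotes $Q+d_na^2$ and $Q-d_na^2$, and both vanish at the origin. So they give equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deviation}]
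By (F4) and Theorem \ref{thm:rigidity}(i), we may assume that $0<a<\infty$ and that $u$ has asymptote $Q$.

\medskip
\textbf{Step 1. The strict inequality.}
A member of $\PP$ at finite distance from $u$ differs from $Q$ by a constant. Hence, by \eqref{eq:twosided} and the strict convexity of $\tau\mapsto\tau^{n/2}$,
\[
\inf_{P\in\PP}\|u-P\|_{L^\infty}=\frac{\sup w-\inf w}2\le d_n\frac{a_+^2+a_-^2}2\le d_n\Bigl(\frac{a_+^n+a_-^n}2\Bigr)^{\frac2n}=2^{-\frac2n}d_na^2 ,
\]
and equality throughout would require $a_+=a_->0$ and $\inf w=-d_na_+^2$. But Proposition \ref{prop:sharp} would then make $w$ a translate of $V_{a_+}-Q$, for which $a_-=0$. So the inequality is strict.

\medskip
\textbf{Step 2. Optimality of the constant.}
We glue the two extremals explicitly. Put $f=V_1-Q$ and $f_*=V_1^*-Q$. Then $f(0)=-d_n$ and $f_*(0)=d_n$. On $\{|x|\ge2\}$, both functions are smooth and
\[
|D^jf|+|D^jf_*|\le C|x|^{2-n-j}\quad(j=0,1,2),\qquad D^2V_1\ge cI,\qquad D^2V_1^*\ge cI .
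\]
Fix a smooth function $\eta$ with $\eta=0$ in $B_3$ and $\eta=1$ outside $B_4$. For large $|y|$, define
\[
u_y(x)=Q(x)+\eta(x-y)f(x)+\eta(x)f_*(x-y).
\]
In $B_3$ this is $V_1$, and in $B_3(y)$ it is $V_1^*(\cdot-y)$ plus an affine function. Moreover,
\begin{equation}\label{eq:glue}
D^2u_y(x)=\begin{cases}
D^2V_1(x)+O(|y|^{2-n})&\text{if }2\le|x|\le|x-y|,\\
D^2V_1^*(x-y)+O(|y|^{2-n})&\text{if }2\le|x-y|\le|x|,
\end{cases}
\end{equation}
uniformly in $x$. Hence $u_y$ is locally convex, and thus convex, for large $|y|$.

The defect of $u_y$ has total variation $\omega_n$ in each of $B_3$ and $B_3(y)$. By \eqref{eq:glue}, its total variation in $B_4\setminus B_3$ and $B_4(y)\setminus B_3(y)$ is $O(|y|^{2-n})$. Elsewhere $D^2u_y=I+X+Y$, where $X=D^2f(x)$ and $Y=D^2f_*(x-y)$ satisfy $\det(I+X)=\det(I+Y)=1$. The polynomial
\[
\det(I+X+Y)-\det(I+X)-\det(I+Y)+1
\]
vanishes when $X=0$ or $Y=0$. Outside $B_4\cup B_4(y)$ we therefore have
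\[
|\det D^2u_y-1|\le C|X||Y|\le C|x|^{-n}|x-y|^{-n}\le\frac C{|y|}\bigl(|x|^{1-2n}+|x-y|^{1-2n}\bigr),
\]
and the integral over this region is $O(1/|y|)$. Consequently, the number $a_y$ associated with $u_y$ satisfies $a_y^n\to2$ as $|y|\to\infty$.

The function $u_y-Q$ is bounded, and it equals $-d_n$ at $0$ and $d_n$ at $y$. So the distance from $u_y$ to $\PP$ is at least $d_n$, and
\[
\liminf_{|y|\to\infty}\ a_y^{-2}\inf_{P\in\PP}\|u_y-P\|_{L^\infty}\ge2^{-\frac2n}d_n .
\]
The scaling $u\mapsto\lambda^2u(\cdot/\lambda)$ preserves this ratio and multiplies $a_y$ by $\lambda$. The constant is therefore optimal for every prescribed $a\in(0,\infty)$.
\end{proof}

\section{Existence and decay}\label{sec:further}

In both proofs we may assume $P=Q$.

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Let $u_R$ solve $\M u_R=\LL+\mu$ in $B_R$, with $u_R=R^2/2$ on $\partial B_R$. Let $\zeta$ be the truncation of $Q-u_R$ to $[-t,t]$. Lemma \ref{lem:energy} with $v=Q$ and Sobolev's inequality in $H_0^1(B_R)$ give
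\[
t^2\,|\{x\in B_R:|u_R(x)-Q(x)|>t\}|^{\frac{n-2}n}\le C\int_{B_R}|\nabla\zeta|^2\ud x\le Ct\,|\mu|(\R^n).
\]
By Lemma \ref{lem:convex} and (F1), a sequence $u_{R_k}$ converges to an entire convex function with defect $\mu$ and asymptote $Q$. Uniqueness follows from the comparison principle on large balls.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:decay}]
Let $v$ be any convex function with asymptote $Q$ whose defect has total variation at most $2\omega_na^n$. Lemma \ref{lem:dual} and \eqref{eq:twosided} show that
\begin{equation}\label{eq:move}
|x-y|\le C_1(n)\,a\quad\text{whenever }y\in\partial v(x),\text{ that is, }x\in\partial v^*(y).
\end{equation}
If $\rho<8C_1a$, then $|w|\le d_na^2\le Ca^n\rho^{2-n}$, and both bounds below are immediate. So we assume $\rho\ge8C_1a$.

\medskip
\textbf{Step 1. The lower bound.} We show that
\begin{equation}\label{eq:lower}
w(x)\ge-d_n\bigl(\omega_n^{-1}\mu_+(B_\rho(x))\bigr)^{\frac2n}-Ca^n\rho^{2-n}.
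\end{equation}
We may take $x=0$. Choose $s$ with $0<\omega_ns^n-\mu_+(B_\rho)\le\omega_na^n$. By Theorem \ref{thm:existence}, there is a convex function $v$ with asymptote $Q$ and defect
\[
\omega_ns^n\delta_0+\chi_{\R^n\setminus B_\rho}\,\mu_+ .
\]
Then $u(0)\ge v(0)$. Otherwise, Lemma \ref{lem:energy} with $t_1=0$, $t_2=v(0)-u(0)$ and $U=\emptyset$ would give $0\le t_2(\mu_+(B_\rho)-\omega_ns^n)<0$.

By \eqref{eq:dual} and \eqref{eq:move}, we have $\M v^*=(1-\gamma)\LL$, where
\[
0\le\gamma\le1,\qquad\int\gamma\ud x\le2\omega_na^n,\qquad\gamma=0\ \text{ in }\{\rho/4<|y|<3\rho/4\}.
\]
The absolutely continuous part of a Monge-Amp\`ere measure has as its density the determinant of the almost everywhere defined Hessian \cite[Section 2]{TrW}. The arithmetic-geometric mean inequality thus gives
\[
\Delta v^*\ge n(1-\gamma)^{\frac1n}\ge n-n\gamma
\]
in the sense of distributions. Let $N$ be the Newtonian potential of $n\gamma$, so that $-\Delta N=n\gamma$. It is continuous and tends to zero at infinity, because $\gamma\in L^1\cap L^\infty$. The function $v^*-Q-N$ is subharmonic and tends to zero at infinity, so it is nonpositive. By \eqref{eq:young},
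\[
Q-v\le v^*-Q\le N\le Ca^n\rho^{2-n}\quad\text{on }\partial B_{\rho/2}.
\]
In $B_{\rho/2}$ we have $\M v=\M V_s$, and $V_s\le Q$. The comparison principle gives
\[
u(0)\ge v(0)\ge-d_ns^2-Ca^n\rho^{2-n}.
\]
Letting $\omega_ns^n\downarrow\mu_+(B_\rho)$ proves \eqref{eq:lower}.

\medskip
\textbf{Step 2. The upper bound.}
Take $y\in\partial u(x)$. Then $w(x)\le-\widetilde w(y)$ by \eqref{eq:young}. By \eqref{eq:move}, $\partial u^*(B_{\rho/2}(y))\subset B_\rho(x)$, so \eqref{eq:dual} gives $\mu_+^*(B_{\rho/2}(y))\le\mu_-(B_\rho(x))$. Applying \eqref{eq:lower} to $u^*$ at $y$ with radius $\rho/2$, we obtain
\[
w(x)\le d_n\bigl(\omega_n^{-1}\mu_-(B_\rho(x))\bigr)^{\frac2n}+Ca^n\rho^{2-n}.
\]
Together with \eqref{eq:lower}, this proves the theorem.
\end{proof}

\end{document}
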